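\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{que}[thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Bs}{\operatorname{Bs}|L|}
\DeclareMathOperator{\Pic}{Pic}

\title[Global Deformations of Quartic Double Solids]{A Short Proof of Dorsch's Theorem on Global Deformations of Quartic Double Solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of T.~Dorsch says that a smooth limit of quartic double solids, not assumed to be projective, is a quartic double solid. A short proof is given which relies only on classical results. The case-by-case study of a base locus, which takes up most of the original proof, is replaced by the computation of one intersection number on an arbitrary resolution.
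\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of a rigidity theorem for quartic double solids, the double covers of $\PP^3$ whose branch locus is a smooth quartic surface. The theorem is due to T.~Dorsch \cite[Theorem 1.1]{Dor14}.

\begin{thm}\label{main}
Let $\pi\colon\fX\to\Delta$ be a proper holomorphic submersion onto the unit disc, with fibres $\fX_t$. Assume that $\fX_{s_\nu}$ is Fano for every term of a sequence $s_\nu\to0$, and that one of these fibres is a quartic double solid.

Then $\fX_0$ is a quartic double solid. In particular it is Fano.
\end{thm}

One calls $\fX_0$ a global deformation of the manifolds $\fX_{s_\nu}$. The difficulty is that it is not known in advance to be K\"ahler. The theorem settles one case of the following question.

\begin{que}
Are Fano manifolds of Picard number one closed under global deformation?
\end{que}

Positive answers were obtained by Y.-T.~Siu for projective spaces \cite{Siu} and by J.-M.~Hwang for quadrics \cite{Hwa}. In dimension three, J.~Koll\'ar \cite{Kol} treated the quintic del Pezzo threefold and I.~Nakamura \cite{Nak} treated cubics; both worked more generally with Moishezon manifolds of the given topological type. To our knowledge, the only earlier proof of Theorem~\ref{main} is the one in \cite{Dor14} and in the thesis \cite{Dor13} on which that paper is based.

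We keep Dorsch's overall plan, which builds on Nakamura's. The Picard group of $X=\fX_0$ is generated by a line bundle $L$ with $-K_X=2L$. If $|L|$ is free, it defines the required double cover. If it is not, then it maps $X$ bimeromorphically onto a threefold $Y$ which is $\PP^3$ or a quadric, by a theorem of Koll\'ar. One then has to show $b_3(X)\le12$, which contradicts $b_3(X)=20$.

This inequality is the hard part of \cite{Dor14}. It is proved there by examining the base locus and resolving it explicitly in four separate situations. In the last of them $X$ is a compactification of $\C^3$, and the topology of its non-normal boundary has to be analysed as well.

Here the base locus is never described. Instead we blow up $Y$, in any way that makes the map to $X$ holomorphic. If $d_j$ are the degrees of the centres and $-m_j$ the coefficients of their total transforms in the pull-back of $L$, then $L^3=2$ gives
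\[
 \sum_j m_j^2d_j\le7 .
\]
Only those centres whose exceptional divisors survive on $X$ contribute to $b_3(X)$, and there are at most two of them. The inequality bounds their degrees, and hence their genera.

The free case is settled by comparing Euler numbers, in place of the deformation theory of rational curves used in \cite{Dor14}. The required case of Koll\'ar's theorem is proved as well. Thus no result of \cite{Dor14}, \cite{Kol} or \cite{Nak} is assumed. Arguments that go back to these papers are credited where they occur.

\section{Notation and preliminary results}

Threefolds are smooth, compact and connected. The topological Euler number is denoted by $e$. Besides textbook material we use the following four classical results.

\begin{enumerate}
\item[(R1)] The Hodge decomposition holds on a Moishezon manifold $X$, and $X$ has a projective modification \cite[\S\S3, 9]{Uen}. By \cite{Hir}, a bimeromorphic map from a projective manifold to $X$ therefore becomes holomorphic after finitely many blow-ups along smooth centres, and one can arrange that all exceptional prime divisors are smooth.

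\item[(R2)] An irreducible variety $Y$ spanning $\PP^n$ satisfies $\deg Y+\dim Y\ge n+1$. In case of equality, $Y$ is $\PP^n$, a quadric hypersurface, a rational normal scroll, the Veronese surface, or a cone over one of the last two \cite{EH}. Scrolls and the Veronese surface are defined by $2\times2$ minors. So in case of equality, either $Y$ is $\PP^n$ or a quadric of rank at least $5$, or a non-zero quadratic form $l_1l_2-l_3l_4$, with $l_1,\dots,l_4$ linear, vanishes on $Y$.

\item[(R3)] An integral curve of degree $d$ spanning $\PP^3$ has geometric genus at most $(d-2)^2/4$ (Castelnuovo; see \cite[Chapter III, \S2]{ACGH}).

\item[(R4)] A quartic surface $S\subset\PP^3$ with isolated singularities has $e(S)=24-\mu$, where $\mu$ is the sum of the Milnor numbers of its singular points \cite[Chapter 5, \S4]{Dim}.
\end{enumerate}

We also fix notation for a sequence of blow-ups
\[
 f\colon Z=Z_N\to Z_{N-1}\to\dots\to Z_0=Y
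\]
of a threefold $Y\subset\PP^n$. The centre $B_j\subset Z_{j-1}$ of the $j$-th blow-up is a point or a smooth connected curve, and $G_j\subset Z_j$ is the exceptional divisor. On $Z$, let $E_j$ be the \emph{strict} transform of $G_j$, assumed to be smooth, and let $F_j$ be its \emph{total} transform. Put $h=f^*\cO_Y(1)$. Let $d_j\ge0$ be the degree of the pull-back of $\cO_Y(1)$ to $B_j$, with $d_j=0$ if $B_j$ is a point.

The projection formula gives $h^2F_j=0$, $hF_j^2=-d_j$, and $hF_jF_k=0$ for $j\ne k$. Hence, for all integers $m,m_1,\dots,m_N$,
\begin{equation}\label{square}
 \Bigl(mh-\sum_jm_jF_j\Bigr)^2\cdot h=m^2\deg Y-\sum_jm_j^2d_j .
\end{equation}
This is the computation behind Noether's equations for plane Cremona maps. The next lemma is a variant of the blow-up argument of Clemens and Griffiths \cite{CG}.

\begin{lem}\label{betti}
Assume that $b_3(Y)=0$. Let $g\colon Z\to X$ be a bimeromorphic morphism onto a threefold, and let $I=\{i:\dim g(E_i)=2\}$. Then
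\[
 b_3(X)\le\sum_{i\in I}b_1(B_i).
\]
\end{lem}

\begin{proof}
We use rational coefficients. The birational morphism of smooth surfaces $E_j\to G_j$ induces an isomorphism on $H^3$, so $b_3(E_j)=b_3(G_j)=b_1(B_j)$.

Let $0\ne\alpha\in H^3(X)$. Then $g^*\alpha\ne0$, as $g$ has degree one. Take the smallest $j$ such that $g^*\alpha$ is pulled back from $Z_j$. We have $j\ge1$ because $H^3(Y)=0$. The exact sequence
\[
 H^3(Z_{j-1})\to H^3(Z_j)\to H^3(G_j)
\]
of the blow-up shows that $g^*\alpha|_{E_j}\neq0$. So $g(E_j)$ is neither a point nor a curve, that is, $j\in I$. Thus $H^3(X)\to\bigoplus_{i\in I}H^3(E_i)$ is injective.
\end{proof}

\section{Results on global deformations}

In this section Theorem~\ref{main} is reduced to Lemma~\ref{mainlemma}. The family serves only to establish the following properties of its central fibre and to determine its Betti numbers.

\begin{assum}\label{setup}
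$X$ is a Moishezon threefold with $H^1(X,\cO_X)=0$, and $L$ is a line bundle on $X$ with
\[
 \Pic X=\Z L,\qquad -K_X=2L,\qquad L^3=2,\qquad n:=h^0(X,L)-1\ge3 .
\]
\end{assum}

The first lemma is standard; compare \cite[Lemmas 3.1 and 3.2]{Dor14}.

\begin{lem}\label{central}
In the situation of Theorem~\ref{main}, $X=\fX_0$ satisfies Assumption~\ref{setup} for some $L$. Moreover $b_3(X)=20$ and $e(X)=-16$.
\end{lem}

\begin{proof}
A quartic double solid has $b_1=0$, $b_3=20$ and second integral cohomology $\Z\lambda$, where $c_1=2\lambda$ and $\lambda^3=2$ (see \cite{IP}). Its Euler number is therefore $-16$. By Ehresmann's theorem the family is differentiably trivial. So all fibres share these properties, and $c_1(\fX)$ is divisible by $2$. The obstruction to a holomorphic square root of a line bundle is its first Chern class modulo $2$. Hence $-K_\fX=2\cL$ for some line bundle $\cL$. Put $L=\cL|_X$, so that $-K_X=2L$ and $c_1(L)=\lambda$.

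On the Fano fibres, Kodaira vanishing and Riemann--Roch give
\[
 h^0(\fX_{s_\nu},k\cL)=\tfrac13k(k+1)(k+2)+k+1\qquad(k\ge0).
\]
By semicontinuity $h^0(X,kL)$ is at least as large. Thus $h^0(X,L)\ge4$, the bundle $L$ is big, and $X$ is Moishezon. Now (R1) and $b_1(X)=0$ give $H^1(X,\cO_X)=0$. Consequently $c_1\colon\Pic X\to\Z\lambda$ is injective, and $\Pic X=\Z L$.
\end{proof}

For the rest of this section let $(X,L)$ satisfy Assumption~\ref{setup}, and let $\Phi\colon X\dashrightarrow\PP^n$ be the map given by $|L|$. Every prime divisor $P\subset X$ belongs to $|kL|$ for some $k\ge1$. This has two consequences. First, \emph{every member of $|L|$ is a prime divisor}, so the base locus $\Bs$ has dimension at most one. Second,
\begin{equation}\label{positive}
 L^2\cdot P>0\quad\text{for every prime divisor }P\subset X .
\end{equation}

The following properties of curve sections go back to Koll\'ar \cite[\S5.3]{Kol} and Nakamura \cite[Lemma 3.2]{Nak}; compare \cite[Lemmas 3.3 and 3.4]{Dor14}.

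\begin{lem}\label{curve}
Let $C$ be the scheme-theoretic intersection of two distinct members of $|L|$.
\begin{enumerate}
\item We have $\omega_C\simeq\cO_C$ and $H^0(C,\cO_C)=\C$. The restriction map $H^0(X,L)\to H^0(C,L)$ is surjective, and $h^0(C,L)=n-1$.
\item If $T\subset C$ is a reduced curve and $T\ne C$ as schemes, then $H^1(T,\cO_T)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) $C$ is a local complete intersection curve with $L\cdot C=2$, and adjunction gives $\omega_C\simeq\cO_C$. Let $D$ be one of the two divisors. Since $D$ is integral and $H^1(X,\cO_X)=0$, we have $H^1(X,-L)=0$. By Serre duality $H^2(X,-L)=H^2(X,-2L)=0$. The restriction sequences for $D\subset X$ now give
\[
 H^1(D,\cO_D)=H^1(D,-L)=0 .
\]
Hence $\C=H^0(D,\cO_D)\to H^0(C,\cO_C)$ is surjective, and each of the maps $H^0(X,L)\to H^0(D,L)\to H^0(C,L)$ is surjective with one-dimensional kernel.

(2) Let $\mathcal I_T\subset\cO_C$ be the ideal of $T$. By duality for the embedding $T\subset C$,
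\begin{equation}\label{ann}
 \omega_T\simeq\mathcal{H}om(\cO_T,\omega_C)\simeq\operatorname{Ann}(\mathcal I_T)\subset\cO_C .
\end{equation}
Global functions on $C$ are constant, and a non-zero constant does not annihilate $\mathcal I_T\ne0$. So $H^1(T,\cO_T)^*=H^0(T,\omega_T)=0$.
\end{proof}

\begin{lem}\label{free}
If $\Bs=\emptyset$ and $e(X)=-16$, then $X$ is a quartic double solid.
\end{lem}

\begin{proof}
A general $C$ as in Lemma~\ref{curve} is smooth, hence elliptic, so $n-1=h^0(C,L)=2$. Thus $\Phi\colon X\to\PP^3$ is a morphism of degree $L^3=2$. By \eqref{positive} it contracts no divisor. In the Stein factorization $X\to X'\to\PP^3$, the first map therefore contracts finitely many disjoint connected reduced curves $T_1,\dots,T_r$ to points and is an isomorphism elsewhere.

The normal variety $X'$ is a double cover of $\PP^3$ branched along a reduced surface $S$. The Hurwitz formula $K_X=(\frac12\deg S-4)L$ shows that $S$ is a quartic. Its singularities are isolated, because those of $X'$ are. By (R4),
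\[
 e(X')=2e(\PP^3)-e(S)=-16+\mu .
\]
Each $T_j$ is a proper subcurve of the preimage of a line, so $H^1(T_j,\cO_{T_j})=0$ by Lemma~\ref{curve}. The exponential sequence gives $b_1(T_j)=0$, whence $e(T_j)\ge2$. Now
\[
 -16=e(X)=-16+\mu+\sum_{j=1}^r\bigl(e(T_j)-1\bigr)
\]
forces $\mu=r=0$. So $S$ is smooth and $X=X'$.
\end{proof}

The remaining case is covered by the main lemma. It is \cite[Lemmas 3.9 and 3.10]{Dor14} in the form needed here, without the hypothesis on rational curves of degree zero made there.

\begin{lem}\label{mainlemma}
If $(X,L)$ satisfies Assumption~\ref{setup} and $\Bs\ne\emptyset$, then $b_3(X)\le12$.
\end{lem}

We prove it in Section~\ref{mainsection}.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{central}, $X=\fX_0$ satisfies Assumption~\ref{setup} and has $b_3(X)=20$ and $e(X)=-16$. Lemma~\ref{mainlemma} shows that $\Bs=\emptyset$, and Lemma~\ref{free} applies.
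\end{proof}

\section{An example}

The following known construction (compare \cite[Examples 5.3.14]{Kol} and \cite[\S1.3]{BT}) is not needed for the proof. It shows that Lemma~\ref{mainlemma} is sharp and explains the numbers $7$ and $12$.

Let $\Gamma$ be a smooth curve of type $(3,4)$ on a smooth quadric $Q\subset\PP^3$. It has degree $7$ and genus $6$. Let $Z$ be the blow-up of $\PP^3$ along $\Gamma$, with exceptional divisor $E$. The normal bundle of the strict transform of $Q$ has degree $-1$ on the ruling by trisecants of $\Gamma$. By the Fujiki--Nakano criterion this ruling can be blown down, by a morphism $g\colon Z\to X$ to a threefold.

Then $\Pic X=\Z L$ with $g^*L=3h-E$, and $-K_X=2L$. Every cubic through $\Gamma$ contains $Q$, so $h^0(X,L)=4$ and $|L|$ has base points. Finally
\[
 L^3=(3h-E)^2\cdot h=9-7=2,\qquad b_3(X)=b_3(Z)=12 .
\]

\section{Proof of the main lemma}\label{mainsection}

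Throughout this section $(X,L)$ satisfies Assumption~\ref{setup} and $\Bs\ne\emptyset$. Let $Y\subset\PP^n$ be the closure of the image of $\Phi$. For a hyperplane $H\subset\PP^n$, let $D_H$ be the corresponding member of $|L|$.

\subsection{The image}

\begin{lem}\label{components}
Let $C$ be as in Lemma~\ref{curve}. Its irreducible components, with their reduced structure, are smooth rational curves. Any distinct components $M_1,\dots,M_r$ satisfy
\[
 \sum_{j=1}^r(L\cdot M_j-1)\le n-1 .
\]
If some component $M$ has $L\cdot M=n$, then $C=M\cup\Bs$ as sets.
\end{lem}

\begin{proof}
Suppose that $C$ is integral. Take $p\in\Bs$ and let $\mathcal F\subset L|_C$ be the subsheaf of sections vanishing at $p$. By Lemma~\ref{curve}(1) we have $\chi(\cO_C)=0$, $\chi(\mathcal F)=1$ and $h^0(\mathcal F)=n-1\ge2$. So $H^1(\mathcal F)\ne0$, and duality gives a non-zero map $\mathcal F\to\cO_C$. This map is injective with cokernel of finite length, which contradicts $\chi(\mathcal F)>\chi(\cO_C)$.

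Thus $C$ is not integral, and every component $M$ is isomorphic to $\PP^1$ by Lemma~\ref{curve}(2). By \eqref{ann}, $H^0(M,\omega_M\otimes L)$ is a subspace of $H^0(C,L)$, and its dimension is at least $L\cdot M-1$. Its non-zero elements have support exactly $M$, so the subspaces belonging to distinct components are independent. This proves the inequality. If $L\cdot M=n$, the subspace is all of $H^0(C,L)$, so every section of $L$ vanishes on $C\setminus M$.
\end{proof}

The first assertion of the next lemma is a case of Koll\'ar's theorem \cite[Theorem 5.3.12]{Kol}, and we claim no originality for it. The second is proved in \cite[Lemma 5.3]{Dor14} under additional hypotheses.

\begin{lem}\label{image}
The map $\Phi$ is bimeromorphic onto $Y$, and either $n=3$ and $Y=\PP^3$, or $n=4$ and $Y$ is a smooth quadric. For general hyperplanes $H_1,H_2$, the strict transform $M\subset X$ of $Y\cap H_1\cap H_2$ satisfies $L\cdot M=n$.
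\end{lem}

\begin{proof}
If $Y$ were a curve, it would have degree at least $3$ and a general $D_H$ would be reducible. So $\dim Y\ge2$.

Let $\sigma\colon W\to X$ be a resolution of the base ideal of $|L|$ which is an isomorphism outside $\Bs$. Put $\varphi=\Phi\circ\sigma$ and $\eta=\varphi^*\cO_Y(1)$. Then
\[
 \sigma^*L=\eta+A,\qquad K_W=\sigma^*K_X+R ,
\]
where $A$ and $R$ are effective divisors. Both have support $\sigma^{-1}(\Bs)$, because $\dim\Bs\le1$.

By Bertini's theorem, $\varphi^{-1}(H_1\cap H_2)$ is a disjoint union of smooth connected curves $T_1,\dots,T_r$, with $r\ge1$, none of which lies in the support of $A$. Their images $M_j=\sigma(T_j)$ are disjoint outside $\Bs$, and
\[
 D_{H_1}\cap D_{H_2}=M_1\cup\dots\cup M_r\cup\Bs
\]
as sets. This set is connected by Lemma~\ref{curve}(1), and $\Bs\neq\emptyset$. So every $M_j$ meets $\Bs$, which means that $R\cdot T_j>0$. The curve $T_j$ is rational by Lemma~\ref{components}, and adjunction gives
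\[
 -2=(K_W+2\eta)\cdot T_j=R\cdot T_j-2A\cdot T_j .
\]
Hence $A\cdot T_j\ge2$, that is, $L\cdot M_j\ge\eta\cdot T_j+2$. It follows that
\begin{equation}\label{chain}
 n-1\ \ge\ \sum_{j=1}^r(L\cdot M_j-1)\ \ge\ \eta^3+r\ \ge\ \deg Y+\dim Y-2\ \ge\ n-1 .
\end{equation}
The first inequality is Lemma~\ref{components} and the last is (R2). The third holds because $\eta^3=0$ and $r\ge\deg Y$ if $\dim Y=2$, while $\eta^3=\deg\varphi\cdot\deg Y$ if $\dim Y=3$. So equality holds throughout.

Suppose that a non-zero form $l_1l_2-l_3l_4$ vanishes on $Y$. It is irreducible, since $Y$ spans $\PP^n$; in particular no $l_j$ is zero. The prime divisors $D_j\in|L|$ defined by the $l_j$ satisfy $D_1+D_2=D_3+D_4$. So $l_1$ is proportional to $l_3$ or to $l_4$, and the form is reducible, a contradiction.

By (R2), and since $\dim Y\le3\le n$, the variety $Y$ is $\PP^3$ or a smooth quadric in $\PP^4$. Equality in \eqref{chain} now gives $\deg\varphi=r=1$ and $L\cdot M_1=n$.
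\end{proof}

\subsection{The contracted divisors}

In both cases of Lemma~\ref{image} we have
\[
 \deg Y=n-2,\qquad K_Y=\cO_Y(n-7),\qquad\Pic Y=\Z\,\cO_Y(1),\qquad b_3(Y)=0 .
\]
Using (R1), choose a sequence of blow-ups $f\colon Z\to Y$ such that $g=\Phi^{-1}\circ f\colon Z\to X$ is holomorphic. We use the notation of Section~2. For $i\in I$ put
\[
 P_i=g(E_i)\subset X,\qquad\Gamma_i=f(E_i)\subset Y .
\]
Thus the $P_i$ are the prime divisors contracted by $\Phi$, and the $\Gamma_i$ are their images. As $|L|$ has no fixed component, $D_H=g_*f^*H$ for every hyperplane $H$. In particular $g_*h=L$. Define integers $a_j\ge1$ by
\begin{equation}\label{discrepancy}
 K_Z-f^*K_Y=\sum_j(2-\dim B_j)F_j=\sum_ja_jE_j .
\end{equation}

The observations in the next lemma are also used, for particular resolutions, in \cite[Section 5]{Dor14}.

\begin{lem}\label{cases}
One of the following holds.
\begin{enumerate}
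\item[(a)] $I=\{i\}$, $a_i=1$, and $\Gamma_i$ is a curve spanning a $\PP^3$.
\item[(b)] $I=\{i,i'\}$ with $i\neq i'$, $a_i=a_{i'}=1$, and $\Gamma_i$ and $\Gamma_{i'}$ are plane curves of degree at least $3$.
\item[(c)] $I=\{i\}$, $a_i=2$, and $\Gamma_i$ is a plane curve of degree at least $3$.
\end{enumerate}
\end{lem}

\begin{proof}
A hyperplane $H$ contains $\Gamma_i$ if and only if $P_i\subset D_H$, that is, $P_i=D_H$. So $\Gamma_i$ spans a hyperplane if $P_i\in|L|$, and it spans $\PP^n$ otherwise. In particular it is a curve, and not a line.

Pushing \eqref{discrepancy} forward to $X$ gives
\[
 \sum_{i\in I}a_iP_i\in|(5-n)L| .
\]
If $n=4$, this divisor is prime and we are in case (a). If $n=3$, it is either a prime member of $|2L|$, which is again case (a), or a sum of two members of $|L|$. These are distinct or equal, which gives (b) or (c) once conics are excluded.

So suppose that $n=3$ and that $\Gamma_i$ is a conic $\{l=q=0\}$, with $l$ linear and $q$ quadratic. Regard $l$ and $q$ as sections of $L$ and $2L$. Then $q$ vanishes on $P_i$, which is the divisor of $l$. Hence $q=ll'$ on $X$ for some $l'\in H^0(X,L)$, that is, for some linear form $l'$. As $\Phi$ is dominant, $q=ll'$ holds as an identity of polynomials, which is absurd.
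\end{proof}

\subsection{The degree estimate}

Write $g^*L=mh-\sum_jm_jF_j$ in $\Pic Z$. A general curve $Y\cap H_1\cap H_2$ misses all the sets $f(E_j)$, so Lemma~\ref{image} gives $m\deg Y=n$. Therefore $m^2\deg Y=n^2/(n-2)$, which is $9$ or $8$. On the other hand $(g^*L)^2\cdot h=L^2\cdot g_*h=2$. By \eqref{square},
\begin{equation}\label{seven}
 \sum_jm_j^2d_j\le7 .
\end{equation}
To use this we need to know that certain $m_j$ are non-zero.

\begin{lem}\label{nonzero}
Let $i\in I$, and let $k\le i$ be the smallest index with $f(E_k)=\Gamma_i$.
\begin{enumerate}
\item The map $B_k\to\Gamma_i$ is birational. Moreover $a_i=1$ if and only if $i=k$.
\item We have $m_k\ne0$.
\item There is an index $j\ge i$ with $m_j\ne0$ and $d_j\ge d_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $Z_{k-1}\to Y$ is an isomorphism over a neighbourhood of the general point of $\Gamma_i$. So $B_k$ is the strict transform of $\Gamma_i$, and $a_k=1$. If $i>k$, then $E_i$ maps onto $B_k$. It therefore occurs in both $F_k$ and $F_i$, and $a_i\ge2$ by \eqref{discrepancy}.

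For the other two parts let $\Lambda$ be a general fibre of the ruled surface $E_i\to B_i$. Then $c=f(\Lambda)$ is a general point of $\Gamma_i$. Since $E_i\to P_i$ is bimeromorphic, $g(\Lambda)$ is a curve in $P_i$ which is not contained in $\Bs$.

(2) As $c$ is general, every centre that has a point over $c$ is a curve mapping finitely onto $\Gamma_i$. The fibre of $Z_k\to Y$ over $c$ is the line of normal directions to $\Gamma_i$ at $c$, and the images of the later centres meet this line in a finite set.

Let $H_1,H_2$ be general hyperplanes through $c$, and put $\ell=Y\cap H_1\cap H_2$. This is a line or a smooth conic. It meets $\bigcup_jf(E_j)$ only at $c$, and its tangent direction at $c$ is general. Its strict transform in $Z_k$ therefore meets $G_k$ once, transversally, and avoids the images of all later centres. So its strict transform $\tilde\ell\subset Z$ satisfies
\[
 F_k\cdot\tilde\ell=1,\qquad F_j\cdot\tilde\ell=0\quad(j\ne k).
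\]
Since $\ell$ passes through a general point of $Y$, the morphism $g$ maps $\tilde\ell$ birationally onto a curve $M\not\subset P_i$, and
\[
 L\cdot M=m\deg Y-m_k=n-m_k .
\]
The curve $C=D_{H_1}\cap D_{H_2}$ contains both $M$ and $g(\Lambda)$, and $g(\Lambda)\not\subset M\cup\Bs$. By the last assertion of Lemma~\ref{components}, $L\cdot M\ne n$. Hence $m_k\ne0$.

(3) On the smooth projective surface $E_i$ we have $\Lambda^2=0$, and $(g^*L|_{E_i})^2=L^2\cdot P_i>0$ by \eqref{positive}. The Hodge index theorem gives $g^*L\cdot\Lambda\ne0$. As $h\cdot\Lambda=0$, there is an index $j$ with $m_j\ne0$ and $F_j\cdot\Lambda\ne0$.

The divisors $F_1,\dots,F_{i-1}$ are pulled back from $Z_{i-1}$, where $\Lambda$ is contracted, so $j\ge i$. The support of $F_j$ meets the general fibre of $E_i\to B_i$, so its image in $Z_{i-1}$ contains $B_i$. This image is also the image of $B_j$. Hence $B_j$ maps onto $B_i$, and $d_j\ge d_i$.
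\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Lemma~\ref{mainlemma}]
By Lemma~\ref{betti} it is enough to show that the genera of the curves $B_i$, $i\in I$, add up to at most $6$. We go through the cases of Lemma~\ref{cases}.

In cases (a) and (b), Lemma~\ref{nonzero}(1) and (2) show that for each $i\in I$ the curve $B_i$ is the normalization of $\Gamma_i$, and that $m_i\ne0$. So $\sum_{i\in I}\deg\Gamma_i\le7$ by \eqref{seven}. In case (a) the genus is at most $6$ by (R3). In case (b) one curve is a plane cubic and the other is a plane cubic or quartic, so the genera add up to at most $1+3=4$.

In case (c), the indices of Lemma~\ref{nonzero} satisfy $k<i\le j$. Let $\delta$ be the degree of $B_i\to\Gamma_i$. Then \eqref{seven} gives
\[
 (1+\delta)\deg\Gamma_i=d_k+d_i\le d_k+d_j\le7 .
\]
Since $\deg\Gamma_i\ge3$, we get $\delta=1$ and $\deg\Gamma_i=3$. So $B_i$ has genus at most $1$.
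\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
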